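# Dispersion, Clustering and Uncertainty under Rough Non-Stationary Diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

The aim of this work is to find the decay spectrum of the Fokker–Planck equation between absorbing walls when the diffusion factor $B(x,t)$ varies arbitrarily in space and time. Assuming only that $B$ and $1/B$ are integrable, we prove an exact Weyl law for the singular values of the evolution operator. Neither integrability exponent can be lowered. For $B$ bounded above and below, we also obtain the law for Floquet and Lyapunov exponents, and show that the longest-lived fluctuations cluster with density proportional to $B^{-1/2}$. Finally, we derive coordinate–momentum and energy–time uncertainty relations with best possible constants. They determine how many measurements a forecast of prescribed accuracy requires.

## 1 Introduction

Since Sturm and Liouville, diffusion between fixed walls has been described by a discrete sequence of decay rates. For a stationary medium their growth is given by Weyl's law, which needs only an integrable reciprocal of the diffusion factor [2]. Kamenshchikov [1] proposed to model chaotic transport by the non-stationary equation

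$$\partial_tP=\tfrac12\,\partial_x\big(B(x,t)\,\partial_xP\big),\qquad P(0,t)=P(L,t)=0. \tag{1}$$

He argued for a quadratic dispersion law, clustering, a discrete diffusive spectrum $B_j$, and an uncertainty relation $\Delta x\,\Delta p\ge\min_jB_j$. His arguments are formal. They treat $B=B(t)$ in the dispersion law and constant $B$ in the problem with walls.

Several rigorous approaches to time-dependent coefficients exist, each with its own range.

- The Floquet theory of Chow, Lu and Mallet-Paret [3] and the recent determinant estimates of Zhu [4] concern a constant leading coefficient. Reducing (1) to that form requires derivatives of $B$.
- The averaging and monotonicity theorems of [5, 6] concern the first decay rate.
- For bounded measurable coefficients, Koch, Rüland and Salo [7] bound the singular values from above by a stretched exponential. This gives neither a lower bound nor an asymptotic constant.

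Regularity theory offers little help: Dong and Li [8] showed that $L^p$ gradient estimates for (1) can fail for any given $p\ne2$. We know of no earlier spectral asymptotics for $B$ merely measurable in both variables.

Let $U:P(\cdot,0)\mapsto P(\cdot,T)$ be the evolution operator in $L^2(0,L)$, and let $s_1\ge s_2\ge\dots$ be its singular values. Following the normalization of [1], define the diffusive spectrum by

$$\gamma_j=-\ln s_j,\qquad B_j=\frac{2\gamma_j}{T}\Big(\frac{L}{\pi j}\Big)^2 . \tag{2}$$

Our main result is that, whenever $B$ and $1/B$ are integrable,

$$\lim_{j\to\infty}B_j=B_\infty:=\frac1T\int_0^T\Big(\frac1L\int_0^L B(x,t)^{-1/2}\,dx\Big)^{-2}dt . \tag{3}$$

Section 2 proves (3) and the clustering law. Section 3 bounds each $B_j$ and derives the uncertainty relations.

## 2 Dispersion law and clustering

Put $a=B/2$ and $Q=(0,L)\times(0,T)$. Unmarked norms are $L^2$ norms. We use two assumptions.

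**A1.** $B>0$ almost everywhere, and $B,\,1/B\in L^1(Q)$. This is assumed throughout, except in the two counterexamples.

**A2.** $0<B_-\le B\le B_+<\infty$. This is assumed only where stated.

We write

$$S_n=\sum_{j\le n}\gamma_j,\qquad Z(t)=\int_0^La^{-1/2}dx,\qquad \mathcal C=\int_0^TZ^{-2}dt=\frac{TB_\infty}{2L^2}. \tag{4}$$

Jensen's inequality gives $Z^{-2}\le L^{-3}\int a\,dx$, so $0<\mathcal C<\infty$.

For $b(x)>0$ with $1/b\in L^1$, let $\lambda_i[b]$ be the Dirichlet eigenvalues of $-\partial_x(b\,\partial_x)$. The stationary Weyl law [2] states that

$$\lambda_i[b]\sim\pi^2i^2\Big(\int b^{-1/2}dx\Big)^{-2}, \tag{5}$$

and the same holds for Neumann conditions. Each $\lambda_i[b]$ is continuous in $1/b\in L^1$. Indeed, with $z(x)=\int_0^x1/b$, the Green function equals $z(x)(z(L)-z(x'))/z(L)$ for $x\le x'$.

**The evolution operator.** Call a coefficient *regular* if it is smooth and positive on $\overline Q$ and independent of $t$ near $t=0$ and $t=T$. By truncation and mollification, there are regular $a_k$ with $a_k\to a$ and $1/a_k\to1/a$ in $L^1(Q)$. By $U$ we mean any operator-norm limit point of the evolution operators $U_k$ of such a sequence. All results below hold for every such limit.

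Limit points exist. For a regular coefficient, the flux $h=aP_x$ satisfies $\partial_tP_x=h_{xx}$, and $h_x=0$ at the walls. Hence

$$\frac d{dt}\int|P_x|\,dx=\int\operatorname{sign}(h)\,h_{xx}\,dx\le0.$$

The energy identity gives $\iint aP_x^2\le\|f\|^2/2$ for initial data $f$. Therefore

$$T\int_0^L|\partial_xU_kf|\,dx\le\iint|P_x|\le\|1/a_k\|_{L^1}^{1/2}\,\|f\|. \tag{6}$$

If $\Pi_m$ is the projection on the first $m$ sines, (6) gives $\|(1-\Pi_m)U_k\|=O(m^{-1/2})$ uniformly in $k$. The same holds for $U_k^*$, which is the evolution operator of $a_k(x,T-t)$. So the $U_k$ are precompact in norm, their limits are compact, and the singular values converge along the chosen subsequence.

The limit does solve (1). Along a further subsequence, $\sqrt{a_k}\,\partial_xP_k$ converges weakly in $L^2(Q)$, while $a_k^{\pm1/2}\to a^{\pm1/2}$ strongly. Thus $\partial_xP_k$ and $a_k\partial_xP_k$ converge weakly in $L^1$, and $Uf$ is the final value of a weak solution with $\iint aP_x^2<\infty$. Under A2 that solution is unique, so $U$ is the usual evolution operator.

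**An upper bound for the total decay.** The main step is to bound $s_1\cdots s_n$ from below without differentiating $a$. We use the determinants of Karlin and McGregor [9], as Zhu [4] does for bounded potentials. His pointwise comparison with a fixed determinant is unavailable for rough $a$. We use instead a logarithmic functional of Nash's type [10], with a weight that moves in time.

Let $a$ be regular. Take a smooth $\rho>0$ on $\overline Q$ with $\int_0^L\rho\,dx=1$, and set

$$y(x,t)=\int_0^x\rho\,dx',\qquad V=-y_t/\rho .$$

Let $g_1,\dots,g_n$ be smooth orthonormal functions on $[0,1]$ that vanish at both ends and satisfy $\det[g_i(y_k)]\ge0$ for $y_1<\dots<y_n$. Define

$$e_i=\sqrt\rho\;g_i(y),\qquad \eta=\det[e_i(x_k,t)]. \tag{7}$$

Orbitals of this form are familiar from density functional theory [11]. The $e_i(\cdot,t)$ are orthonormal. On the chamber $\Omega=\{0<x_1<\dots<x_n<L\}$ we have $\eta\ge0$ and $\int_\Omega\eta^2=1$, and $\eta$ vanishes on $\partial\Omega$.

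In the following computation $\partial_k=\partial/\partial x_k$, $a_{(k)}=a(x_k,t)$ and $V_{(k)}=V(x_k,t)$. Since $\partial_te_i+V\partial_xe_i+\frac12V_xe_i=0$, we have

$$\partial_t\eta^2+\sum_k\partial_k\big(V_{(k)}\eta^2\big)=0. \tag{8}$$

Let $P_i$ solve (1) with initial data $e_i(\cdot,0)$, and let $\Psi=\det[P_i(x_k,t)]$. Then

$$\partial_t\Psi=\sum_k\partial_k\big(a_{(k)}\partial_k\Psi\big)\ \text{ in }\Omega,\qquad \Psi|_{\partial\Omega}=0,\qquad\Psi(0)=\eta(0). \tag{9}$$

The function $\Psi$ is bounded and has square-integrable first derivatives. The maximum principle gives $\Psi\ge0$. Also $\|\Psi(T)\|\le s_1\cdots s_n$, because this product is the norm of the $n$-th exterior power of $U$.

For $\varepsilon>0$, put

$$\ell=\ln(\Psi+\varepsilon),\qquad G(t)=\int_\Omega\eta^2(\ell-\ln\eta),\qquad D_k=\eta\,\partial_k\ell-\partial_k\eta .$$

We differentiate $G$. By (8) and integration by parts, the terms containing $\partial_t\eta$ contribute $\sum_k\int V_{(k)}\eta D_k$. Testing (9) with $\eta^2/(\Psi+\varepsilon)$ gives the remaining term:

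$$\int_\Omega\eta^2\partial_t\ell=\sum_k\int_\Omega a_{(k)}\big(\eta^2(\partial_k\ell)^2-2\eta\,\partial_k\eta\,\partial_k\ell\big)=\sum_k\int_\Omega a_{(k)}\big(D_k^2-(\partial_k\eta)^2\big).$$

Completing the square in $D_k$, we obtain

$$G'\ge-\sum_k\int_\Omega\Big(a_{(k)}(\partial_k\eta)^2+\frac{V_{(k)}^2\eta^2}{4a_{(k)}}\Big)=-\sum_i\int_0^L\Big(a(\partial_xe_i)^2+\frac{V^2e_i^2}{4a}\Big)dx. \tag{10}$$

The last equality follows by expanding the determinant and using orthonormality.

Clearly $G(0)\ge0$. Jensen's inequality for the probability density $\eta^2$ gives

$$G(T)\le\ln\int_\Omega\eta\,(\Psi(T)+\varepsilon)\le\ln\big(s_1\cdots s_n+\varepsilon|\Omega|^{1/2}\big).$$

Integrating (10) and letting $\varepsilon\to0$, we arrive at

$$S_n\le\sum_{i\le n}\iint_Q\Big(a\,(\partial_xe_i)^2+\frac{V^2e_i^2}{4a}\Big). \tag{11}$$

The right side is continuous under $L^1$ convergence of $a$ and $1/a$. Hence (11) holds under A1. In particular, every $s_j$ is positive.

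**Choice of the moving weight.** Take $g_i=\sqrt2\sin(i\pi y)$. Their determinant is a constant times $\prod_k\sin\pi y_k$ times the Vandermonde determinant of the numbers $\cos\pi y_k$. It therefore has one sign, which we make positive by changing the sign of $g_1$ if necessary. For fixed $\rho$, uniformly on $Q$,

$$\sum_{i\le n}e_i^2=O(n),\qquad\sum_{i\le n}(\partial_xe_i)^2=2\pi^2\rho^3\sum_{i\le n}i^2\cos^2(i\pi y)+O(n^2).$$

For $0<y<1$, the quantity $n^{-3}\sum i^2\cos^2(i\pi y)$ converges boundedly to $1/6$. Dominated convergence in (11) gives

$$\limsup_{n\to\infty}\frac{S_n}{n^3}\le\frac{\pi^2}3\iint_Qa\rho^3 . \tag{12}$$

The velocity $V$ has dropped out, so the weight may move as fast as we like.

The density

$$\rho_*=a^{-1/2}/Z \tag{13}$$

satisfies $\iint a\rho_*^3=\mathcal C$, but it need not be smooth or bounded. For $M\ge1$, let $a_M$ be $a$ truncated to $[1/M,M]$, and form $Z_M$ and $\rho_M$ from $a_M$ as in (4) and (13). Split the integral according to whether $a\le M$, and use $Z_M\ge LM^{-1/2}$. This gives

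$$\int a\rho_M^3\,dx\le Z_M^{-2}+L^{-3}\int_{\{a>M\}}a\,dx .$$

For almost every $t$ we have $Z_M\to Z$ and $Z_M^{-2}\le L^{-3}\int(a+1)\,dx$. Hence $\limsup_M\iint a\rho_M^3\le\mathcal C$.

Each $\rho_M$ is bounded above and below by positive constants. Reflect it evenly across the sides of $Q$ and mollify with a kernel that is even in $x$. This preserves the bounds and the unit mass, and the mollifications converge almost everywhere. So (12) applies to $\rho_M$, and we conclude that

$$\limsup_{n\to\infty}S_n/n^3\le\pi^2\mathcal C/3. \tag{14}$$

**A lower bound for the total decay.** Here we use the standard trace formula for volume elements [12]. Assume A2 first. Let $P_1,\dots,P_n$ start from the first $n$ right singular functions of $U$. Their Gram determinant equals $1$ at $t=0$ and $(s_1\cdots s_n)^2>0$ at $t=T$. It cannot vanish in between, because a linear dependence would persist.

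Let $\psi_1(\cdot,t),\dots,\psi_n(\cdot,t)$ be an orthonormal basis of their span at time $t$. Differentiating the logarithm of the Gram determinant gives

$$S_n=\int_0^TE_n(t)\,dt,\qquad E_n(t)=\sum_{i\le n}\int_0^La(\partial_x\psi_i)^2dx. \tag{15}$$

By Ky Fan's principle, $E_n(t)\ge\sum_{i\le n}\lambda_i[a(\cdot,t)]$. This proves the left inequality in

$$\int_0^T\sum_{i\le n}\lambda_i[a(\cdot,t)]\,dt\ \le\ S_n\ \le\ \sum_{i\le n}\lambda_i[A],\qquad A(x)=\int_0^Ta\,dt. \tag{16}$$

It extends to A1 by Fatou's lemma, since along a subsequence $1/a_k(\cdot,t)\to1/a(\cdot,t)$ in $L^1$ for almost every $t$.

For the right inequality, let $a$ be regular. Apply (11) with $\rho=1/L$, so that $V=0$, and take for $e_i$ the eigenfunctions of $-\partial_x(A\partial_x)$. Their determinant is the lowest antisymmetric eigenfunction of the $n$-particle operator. It is thus the principal Dirichlet eigenfunction in $\Omega$ and has one sign, as required. To pass to A1, note that $A_k\to A$ in $L^1$ and $1/A_k\le T^{-2}\int dt/a_k$. Hence $1/A_k\to1/A$ in $L^1$.

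For $n=1$, the right inequality is a finite-time form of the averaging principle of [5]. Both inequalities in (16) are equalities for stationary $B$.

By (5), (16) and Fatou's lemma, $\liminf S_n/n^3\ge\pi^2\mathcal C/3$. Together with (14), this gives $S_n\sim\pi^2\mathcal Cn^3/3$. Since $\gamma_j$ is non-decreasing, for $m<j<m'$ we have

$$\frac{S_j-S_m}{j-m}\le\gamma_j\le\frac{S_{m'}-S_j}{m'-j}.$$

Take $m\sim(1-\theta)j$ and $m'\sim(1+\theta)j$. Letting $j\to\infty$ and then $\theta\to0$ gives $\gamma_j\sim\pi^2\mathcal Cj^2$. We have proved the following.

**Theorem 1 (dispersion law).** *Under A1, the sum rule (16) holds for every $n$, and*

$$-\ln s_j\sim\frac{\pi^2j^2}{2}\int_0^T\Big(\int_0^LB^{-1/2}dx\Big)^{-2}dt. \tag{17}$$

*Equivalently, $B_j\to B_\infty$.*

Time averaging does not predict this limit. For a wave $B=b(x-Lt/T)$ with $L$-periodic $b$, the time average of $B$ is the constant $\langle b\rangle$. The limit is $B_\infty=\langle b^{-1/2}\rangle^{-2}$, which is strictly smaller unless $b$ is constant.

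**Both exponents in A1 are optimal.** We give two examples with $L=T=1$ and $0<B_\infty<\infty$ in which (17) fails.

In the first example $a\ge1$, and $a\in L^p$ for every $p<1$. Divide $(0,1)$ into consecutive cycles $k=1,2,\dots$, each made of two time intervals of length $\tau_k=2^{-k-1}$. On the first interval put $a=1/\tau_k$ for $x<2/3$. On the second put $a=1/\tau_k$ for $x>1/3$. Elsewhere put $a=1$. Then $Z\ge1/3$ and $\iint a^p\le1+2\sum\tau_k^{1-p}<\infty$.

Rescale one cycle to two unit time intervals. The coefficient becomes $\tilde a\le1$, with $\tilde a=1$ on the fast region. Suppose $\|P\|=1$ initially, and let $D=\iint\tilde aP_x^2$, so that the final squared norm is $1-2D$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=0$ on $[2/3,1]$ and $\chi_2=0$ on $[0,1/3]$.

By Poincaré's inequality, $\|\chi_iP\|^2\le cD$ at some moment of the $i$-th interval. Moreover,

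$$\frac d{dt}\|\chi_iP\|^2\le-4\int\tilde a\chi_i\chi_i'PP_x\le c\Big(\int\tilde aP_x^2\Big)^{1/2}.$$

It follows that $1-2D\le c'(D+\sqrt D)$, with $c'$ independent of $k$. Every cycle therefore contracts the norm by a fixed factor smaller than one. All solutions tend to zero as $t\uparrow1$, so $U=0$.

In the second example $a\le1$ is stationary, and $1/a\in L^p$ for every $p<1$. For $k\ge2$, let $w_k=2^{-k^2}$ and $J_k=(2^{-k},2^{-k}+w_k)$. Put $a=4^{-k}w_k$ on $J_k$ and $a=1$ elsewhere. Then $\int a^{-p}\le1+\sum4^{kp}w_k^{1-p}<\infty$.

Consider the function that equals $1$ between $J_{k+1}$ and $J_k$ and falls linearly to zero across these two intervals. Its Rayleigh quotient is $O(2^{-k})$. For even $k$ these functions have disjoint supports. So zero belongs to the essential spectrum, $U$ is not compact, and $s_j=1$ for all $j$.

**Long times.** Let $B$ satisfy A2 and be a stationary ergodic random process in $t$. The quantity $S_n$ is superadditive over adjacent time intervals, and it lies between $0$ and a constant times $T$. By Kingman's theorem [13], the Lyapunov decay rates $\phi_j=\lim_{T\to\infty}\gamma_j/T$ exist almost surely and in mean, and they are deterministic.

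Mollify $\rho_*$ in $x$ and $t$ as above. The result is a stationary density with deterministic bounds on it, its reciprocal and its derivatives. Take expectations in (11) and in the left side of (16), divide by $T$, and let $T\to\infty$. Then let $n\to\infty$, and finally remove the mollification. This gives $\sum_{j\le n}\phi_j\sim\pi^2n^3\,\mathbb EZ^{-2}/3$. The same monotonicity argument yields

$$\phi_j\sim\frac{\pi^2j^2}2\;\mathbb E\Big(\int_0^LB^{-1/2}dx\Big)^{-2}. \tag{18}$$

A coefficient of period $T_0$, given a uniform random phase, is a special case. Then $\mathbb E$ is the average over a period. By the spectral radius formula for exterior powers, the numbers $e^{-\phi_jT_0}$ are the moduli of the Floquet multipliers.

**Clustering.** The growth of density fluctuations asserted in [1] cannot occur in (1), since $\|P(t)\|$ does not increase. What does cluster is the fine structure that survives longest. Assume A2, and use the basis from (15) to define

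$$\rho_n(x,t)=\frac1n\sum_{i\le n}\psi_i(x,t)^2.$$

This is the normalized intensity of the $n$ longest-lived fluctuations. It does not depend on the choice of basis.

Fix $J=(0,c)$ with $0<c<L$, and put $m=\int_J\rho_n\,dx$ and $r=\int_J\rho_*\,dx$. For a fixed time, let $\mu_k$ and $h_k$ be the Neumann eigenvalues and normalized eigenfunctions of $-\partial_x(a\partial_x)$ on $J$. The numbers $\theta_k=\sum_i\langle\psi_i,h_k\rangle^2$ lie in $[0,1]$ by Bessel's inequality, and their sum is $nm$. By (5), for almost every $t$,

$$\sum_i\int_Ja(\partial_x\psi_i)^2=\sum_k\mu_k\theta_k\ge\sum_{k\le nm}\mu_k=\frac{\pi^2n^3m^3}{3r^2Z^2}+o(n^3),$$

uniformly in $m\in[0,1]$. Add the corresponding estimate on $(c,L)$. The inequality $\xi^3\ge1+3(\xi-1)+2(\xi-1)^2$, valid for $\xi\ge0$, gives

$$\frac{m^3}{r^2}+\frac{(1-m)^3}{(1-r)^2}\ge1+8(m-r)^2 .$$

Consequently

$$\frac{E_n(t)}{n^3}\ge\frac{\pi^2}{3Z^2}\big(1+8(m-r)^2\big)-\varepsilon_n(t), \tag{19}$$

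where $\varepsilon_n(t)\to0$ for almost every $t$. Since $E_n\ge0$, we may take $0\le\varepsilon_n\le3\pi^2/Z^2$, which is bounded under A2.

Integrate (19) in time. By (15) and Theorem 1, the integral of the left side tends to $\int\pi^2/(3Z^2)\,dt$. Hence $\int(m-r)^2dt\to0$. Taking differences of intervals, we obtain the following.

**Theorem 2 (clustering).** *Under A2, for every interval $J\subset(0,L)$,*

$$\int_J\rho_n(x,t)\,dx\ \longrightarrow\ \frac{\int_JB^{-1/2}dx}{\int_0^LB^{-1/2}dx}\qquad\text{in }L^2(0,T). \tag{20}$$

The surviving structure thus concentrates where diffusion is currently slow, however irregularly those regions move. If $B$ depends on time only, the limit is uniform.

## 3 Uncertainty relations

The previous section describes the limit of small scales. An uncertainty relation must hold at every scale, so we now bound each $B_j$ separately.

**Counting nodal intervals.** Let $a$ be regular. Extend it evenly across $t=T$ and then with period $2T$. The extension is smooth, and its evolution operator over one period is $U^*U$. The $j$-th right singular function of $U$ therefore generates a solution $u_j$, defined for all real $t$, with

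$$u_j(\cdot,t+2T)=s_j^2\,u_j(\cdot,t).$$

We use Angenent's theorem [14]. For a nonzero solution of (1) with a smooth positive coefficient, the number of zeros in $[0,L]$ is finite and non-increasing in time. It drops strictly across any time at which there is a multiple zero, including one at a wall. The number $z_j$ of zeros of $u_j$ is periodic, hence constant. So all zeros of $u_j$ are simple and move along smooth periodic curves.

A standard argument of Floquet theory [3] shows that $z_{j+1}>z_j$. Choose $c\ne0$ so that $u=u_{j+1}-cu_j$ has $u_x(0,0)=0$. The zero number of $u$ then drops at $t=0$. If $s_{j+1}=s_j$, that number is periodic, which is a contradiction. Hence $s_{j+1}<s_j$. At times $2kT$, the rescaled solution $u$ converges in $C^1$ to $u_{j+1}(\cdot,0)$ as $k\to-\infty$, and to $-cu_j(\cdot,0)$ as $k\to+\infty$. The drop gives $z_{j+1}>z_j$.

Thus $u_j$ has $m\ge j$ nodal intervals $I_1(t),\dots,I_m(t)$. Let $M_i=\int_{I_i}u_j^2\,dx$. Since $u_j$ vanishes at the moving ends,

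$$M_i'=-2q_iM_i,\qquad q_i=\frac1{M_i}\int_{I_i}a(\partial_xu_j)^2dx .$$

Also $M_i(2T)=s_j^4M_i(0)$ for every $i$. Averaging the resulting identities over $i$ gives

$$\gamma_j=\frac12\int_0^{2T}\frac1m\sum_{i\le m}q_i(t)\,dt. \tag{21}$$

Write $l_i=|I_i|$ and $R_i=\int_{I_i}dx/a$, and let $R(t)=\sum_iR_i=\int_0^Ldx/a$. On $I_i$ we have

$$2\max|u_j|\le\int|\partial_xu_j|\le(R_iq_iM_i)^{1/2},\qquad M_i\le l_i\max u_j^2 .$$

Hence $q_i\ge4/(l_iR_i)$. By the arithmetic–geometric mean inequality, the average in (21) is at least $4m^2/(LR)$. If $a\ge B_-/2$, we also have $q_i\ge\pi^2B_-/(2l_i^2)$, and the average is at least $\pi^2B_-m^2/(2L^2)$.

The first estimate passes to A1 by Fatou's lemma. The second passes to A2 by choosing regular approximations with the same bounds. In the notation (2), they read

$$B_j\ge\frac4{\pi^2}B_h\quad\text{(A1)},\qquad B_j\ge B_-\quad\text{(A2)}, \tag{22}$$

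where

$$B_h=\frac1T\int_0^T\Big(\frac1L\int_0^L\frac{dx}B\Big)^{-1}dt .$$

For stationary $B$, the first bound is Krein's inequality [15].

Both constants are best possible for every $j$. Constant $B$ gives equality in the second bound. For the first, divide $(0,L)$ into $j$ equal cells. Put a thin stationary layer with $\int dx/a=r$ at both ends of each cell, and let $a\to\infty$ elsewhere, so that $R\to2jr$. In each cell take the function equal to $1$ between the layers and linear across them. As the layers become thin, these $j$ disjointly supported functions have Rayleigh quotients tending to $2j/(rL)=4j^2/(LR)$.

**Upper bounds.** Under A2, the right side of (16) gives

$$\sum_{i\le n}i^2B_i\le B_+\sum_{i\le n}i^2,$$

with equality for $B\equiv B_+$. Take $n=\lfloor(3j-1)/2\rfloor$. Then $n-j+1\ge j/2$ and $\sum_{i\le n}i^2\le(n+\frac12)^3/3\le9j^3/8$. Since $(n-j+1)\gamma_j\le S_n$, we obtain

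$$B_-\le B_j\le\tfrac94B_+,\qquad B_-\le\inf_jB_j\le B_1\le B_+ . \tag{23}$$

**Resolution and accuracy.** Suppose the initial fluctuation has norm at most $1$. The least worst-case error in forecasting $P(\cdot,T)$ from $n$ linear measurements of that fluctuation is $s_{n+1}$. For an accuracy $0<\delta\le s_1$, the number of measurements needed to make the error smaller than $\delta$ is therefore

$$N=\#\{j:s_j\ge\delta\}.$$

This is also the number of independent patterns that remain visible at noise level $\delta$. The mean spatial resolution is $L/N$. As in [1], we define momentum and specific energy through displacement over the observation time:

$$\Delta x=\frac LN,\qquad\Delta t=T,\qquad\Delta p=\frac{\Delta x}{\Delta t},\qquad\Delta E=(\Delta p)^2. \tag{24}$$

Since $\gamma_N\le\ln(1/\delta)<\gamma_{N+1}$, definition (2) gives

$$\frac{\pi^2}2B_N\le\Delta x\,\Delta p\,\ln\frac1\delta<\frac{\pi^2}2\Big(1+\frac1N\Big)^2B_{N+1}. \tag{25}$$

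The left inequality is an equality when $\delta=s_N$. Also $N\to\infty$ as $\delta\to0$, because all $s_j$ are positive. Combining (25) with (22) and Theorem 1 proves the final statement.

**Theorem 3 (uncertainty relations).** *Under A1, for every $0<\delta\le s_1$,*

$$\Delta x\,\Delta p=\Delta E\,\Delta t\ \ge\ \frac{2B_h}{\ln(1/\delta)} . \tag{26}$$

*Under A2, also*

$$\Delta x\,\Delta p=\Delta E\,\Delta t\ \ge\ \frac{\pi^2B_-}{2\ln(1/\delta)} . \tag{27}$$

*The constants $2$ and $\pi^2/2$ are best possible. Moreover, for every coefficient satisfying A1,*

$$\lim_{\delta\to0}\ \Delta x\,\Delta p\,\ln\frac1\delta=\frac{\pi^2}2B_\infty . \tag{28}$$

By (28), the logarithm cannot be omitted. With the definitions (24), a relation $\Delta x\,\Delta p\ge B_0>0$ of the form proposed in [1] can hold only when the accuracy is limited.

## 4 Conclusions

The diffusive spectrum of the non-stationary Fokker–Planck equation converges to the explicit value (3). The result needs no continuity of $B$ in either variable, and the integrability exponents are optimal. Its main ingredient is inequality (11), which contains no derivative of the diffusion factor.

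For coefficients bounded above and below, the same law governs Floquet and Lyapunov exponents, and the surviving fine structure has density proportional to $B^{-1/2}$. The uncertainty relations (26)–(28) give sharp limits of resolution. In particular, a forecast of accuracy $\delta$ requires asymptotically

$$N\sim\frac L\pi\sqrt{\frac{2\ln(1/\delta)}{TB_\infty}}$$

measurements.

Two questions remain open here. We do not know whether the factor $9/4$ in (23) can be replaced by $1$. Nor have we proved that $U$ is unique under A1 alone, although Theorems 1 and 3 hold for every limiting evolution operator.

## References

1. S. A. Kamenshchikov, *Clustering and uncertainty in perfect chaos systems*, arXiv preprint (January 2013).
2. F. V. Atkinson, A. B. Mingarelli, *Asymptotics of the number of zeros and of the eigenvalues of general weighted Sturm–Liouville problems*, J. Reine Angew. Math. 375/376 (1987), 380–393.
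3. S.-N. Chow, K. Lu, J. Mallet-Paret, *Floquet theory for parabolic differential equations*, J. Differential Equations 109 (1994), 147–200; *Floquet bundles for scalar parabolic equations*, Arch. Rational Mech. Anal. 129 (1995), 245–304.
4. X. Zhu, *Observability from measurable sets for one-dimensional heat equations with bounded spacetime potentials*, arXiv:2610.05704.
5. V. Hutson, W. Shen, G. T. Vickers, *Estimates for the principal spectrum point for certain time-dependent parabolic operators*, Proc. Amer. Math. Soc. 129 (2001), 1669–1679.
6. S. Liu, Y. Lou, R. Peng, M. Zhou, *Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator*, arXiv:1903.11757.
7. H. Koch, A. Rüland, M. Salo, *On instability mechanisms for inverse problems*, arXiv:2012.01855, Section 5.2.
8. H. Dong, Z. Li, *On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle*, arXiv:2609.25568.
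9. S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959), 1141–1164.
10. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
11. J. E. Harriman, *Orthonormal orbitals for the representation of an arbitrary density*, Phys. Rev. A 24 (1981), 680–682.
12. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, 1997, Chapter V.
13. J. F. C. Kingman, *Subadditive ergodic theory*, Ann. Probab. 1 (1973), 883–909.
14. S. Angenent, *The zero set of a solution of a parabolic equation*, J. Reine Angew. Math. 390 (1988), 79–96.
15. M. G. Krein, *On certain problems on the maximum and minimum of characteristic values and on the Lyapunov zones of stability*, Amer. Math. Soc. Transl. (2) 1 (1955), 163–187.
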